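\documentclass{amsart}
\usepackage{amssymb}
\newenvironment{theorem}{\noindent{\sc Theorem.}\ \it}{\par}
\newenvironment{lemma}{\noindent{\sc Lemma.}\ \it}{\par}
\newenvironment{prop}{\noindent{\sc Proposition.}\ \it}{\par}
\newenvironment{cor}{\noindent{\sc Corollary.}\ \it}{\par}

\def\Hy{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[The smallest arithmetic quotients of $SO(1,2r)$]
{The Hurwitz Bound and the Smallest Arithmetic Quotients of $SO(1,2r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Belolipetsky's theorem that in every even dimension
$n\ge4$ there is exactly one compact orientable arithmetic hyperbolic orbifold
of least volume, that it is defined over $\Q(\sqrt5)$, and that its Euler
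characteristic is an explicit product of zeta values. The necessary estimates
for discriminants and class numbers are obtained from the mass formula itself,
applied to ternary forms, by means of the Hurwitz bound $1/42$ and the list of
finite rotation groups. No tables of number fields and no machine computations
are used.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the compact arithmetic hyperbolic orbifolds of least volume.
In dimension $2$ the answer is classical: by the inequality of Hurwitz and
Siegel \cite{Si}, a cocompact Fuchsian group has $|\chi|\ge 1/42$, and the
$(2,3,7)$ triangle group attains the bound. Chinburg and Friedman \cite{CF}
settled dimension $3$. For even $n\ge4$, Belolipetsky \cite[Theorem~4.1]{B1}
showed that the smallest orbifold is unique and defined over $\Q(\sqrt5)$, and he
found its Euler characteristic up to an integer factor $N(r)\le8$, where $n=2r$.
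His addendum \cite{B2} corrects the proof of uniqueness and shows that $N(r)=1$.

That proof starts from Prasad's volume formula \cite{P} and a table of local
factors for the maximal parahoric subgroups. The index of a principal arithmetic
subgroup in its normalizer is bounded by Galois cohomology, following \cite{BP}.
The competing fields are then eliminated degree by degree, using the
Brauer--Siegel inequality, Zimmert's regulator bound, Odlyzko's discriminant
bounds, and the class numbers and zeta values of individual fields. Later work on
other groups follows the same plan; see for example \cite{BE}, \cite{Th},
\cite{DHK}.

Here we prove the theorem, including uniqueness and $N(r)=1$, without any of these
estimates or tables. The statement is Theorem~\ref{main}. The main observation is
that the case $n=2$ already contains the number theory needed for all larger $n$.
The covolume is essentially a product $h^{-1}z_1z_2\cdots z_r$, where $h$ is a
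class number and $z_i$ is a normalized value of $\zeta_k(1-2i)$. The factor
$z_1/h$ is also the covolume that belongs to a ternary form over the same field.
The group of this form is Fuchsian or finite, so $z_1/h$ cannot be small. This
removes the class number and gives a lower bound for the discriminant, which is
all we need except for a three-line supplement in degree $3$. At the finite places
we replace the table of parahoric subgroups by the remark that a larger quadratic
space has more totally singular subspaces.

We quote the mass formula for maximal lattices (Section~\ref{mass}), along with
textbook facts on arithmetic groups and quadratic forms. The auxiliary devices are
known ones. Lemma~\ref{normal} is a form of Watson's reduction \cite{W} and of the
lattice description of the building \cite{BT}. Comparing stabilizers by counting
singular subspaces is classical, and is done for instance in \cite[\S5]{BG}. That
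spinor genera have equal masses is due to Kneser \cite{K1}, and spinor norms are
used to prove uniqueness in \cite{B2}. The ternary volume formulas are those of
Eichler, Shimizu and Borel (see \cite{Bo}). Finite subgroups were used to study
$\zeta_k(-1)$ by Serre \cite[\S3.7]{Se}, and they enter the volume estimates of
\cite{CF}. What I have not found in the literature is the argument of Section~4,
in which the ternary case selects the field in all higher even dimensions. The
separate results of \cite[\S5]{B1} on $4$-manifolds are not discussed here.

\section{Arithmetic subgroups}

\subsection{}\label{notation}
Let $k\subset\R$ be a totally real field of degree $d$, with discriminant $D$,
ring of integers $\cO$, ad\`eles $\A$ and finite ad\`eles $\A_f$. Let $f$ be a
nondegenerate quadratic form on $V=k^{2r+1}$, $r\ge1$. Put
$B(x,y)=f(x+y)-f(x)-f(y)$ and $G=SO(f)$, and let $\theta$ be the spinor norm. We
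regard $\theta$ of a subgroup as a multiplicative group containing all squares.
Neither $G$ nor $\theta$ changes when $f$ is multiplied by a scalar.

We call $f$ {\it admissible} if $\pm f$ has signature $(2r,1)$ and all its other
conjugates are definite. For $n=2r\ge4$, every arithmetic subgroup of $SO(1,n)^o$
is commensurable with $G(\cO)$ for some admissible $f$, after a real change of
basis that identifies $G(\R)$ with $SO(1,n)$. Its field of definition is $k$, and
it is cocompact exactly when $k\ne\Q$ (see \cite[\S6.4]{M}).

\subsection{}\label{local}
Fix a finite place $v$, possibly dyadic, with uniformizer $\varpi$ and residue
field $\F_q$, $q=q_v$. Let $E_i^+$ be the form $w_1w_2+\dots+w_{2i-1}w_{2i}$ over
$\cO_v$. For $i\ge1$, let $E_i^-$ be obtained from it by replacing the last term
with the norm form of the unramified quadratic extension. Both binary forms
$E_1^\pm$ represent all units.

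A quadratic form over $\F_q$ is {\it nondegenerate} if its radical
$\{x: f(x)=0,\ B(x,\cdot)=0\}$ is zero. We use the following standard consequences
of Hensel's lemma and the theory of forms over finite fields (see \cite{K2}). A
form over $\cO_v$ with nondegenerate reduction is equivalent to $E_i^\pm$ if its
rank is $2i$, and to $E_j^++ut^2$, with $u$ a unit, if its rank is $2j+1$. In the
even case $B$ is unimodular, every isometry of the reduction lifts, and by Witt's
theorem these isometries act transitively on the totally singular subspaces (those
on which $f$ vanishes) of a given dimension.

A lattice $L\subset V_v$ is {\it standard of type $i$} if, for some
$a\in k_v^\times$ and some basis of $L$,
\begin{equation}\label{std}
af=E_i^\epsilon(w)+\varpi\,(x_1y_1+\dots+x_jy_j+t^2),\qquad i+j=r .
\end{equation}
Its stabilizer $K_L\subset G(k_v)$ is a {\it standard subgroup of type $i$}. Over
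$k_v$ the form \eqref{std} is equivalent to $E_r^\epsilon+\varpi t^2$, whatever
$i$ is. Since $E_1^-+\varpi t^2$ is anisotropic, the sign $\epsilon=\epsilon_v$ is
$+1$ if $f$ is {\it split} at $v$ (has Witt index $r$) and $-1$ otherwise. In
particular, type $0$ occurs only at split places. Any $\cO$-lattice in $V$ is
standard of type $0$ at almost all places.

\subsection{}\label{normal}
\begin{lemma}
Every compact subgroup of $G(k_v)$ lies in a standard subgroup. Standard subgroups
of the same type are conjugate in $G(k_v)$, and their spinor norms include
$\cO_v^\times$.
\end{lemma}

\begin{proof}
Among the lattices that are stable under the compact group and on which $f$ is
integral, choose a maximal one, $L$. Let $L'\subset L$ be the preimage of the
radical of $L/\varpi L$. Then $f/\varpi$ is integral on $L'$, and the same
construction applied to $(L',f/\varpi)$ gives a lattice $L''\supset\varpi L$. The
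lattice $\varpi^{-1}L''$ is stable and $f$ is integral on it, so $L''=\varpi L$ by
maximality. Hence both spaces
$$(L/L',\,f)\quad\text{and}\quad(L'/\varpi L,\,f/\varpi)$$
are nondegenerate. Their dimensions add up to $2r+1$, and replacing $(L,f)$ by
$(L',f/\varpi)$ interchanges them. So we may assume that $\dim L/L'=2i$. Lift a
basis of $L/L'$ to $L$. On its span $L_0$ the form $B$ is unimodular, so
$L=L_0\perp L_1$ and $L'=\varpi L_0\perp L_1$. Thus $(L_0,f)$ and $(L_1,f/\varpi)$
have nondegenerate reductions, and scaling by a unit gives \eqref{std}.

Two standard lattices of the same type are related by a similitude of $V_v$. In
odd dimension a similitude is a scalar times an element of $G(k_v)$, so their
stabilizers are conjugate. Finally, \eqref{std} has an orthogonal summand
$cE_1^\pm$ with $c=1$ or $\varpi$. For each unit $u$ this summand has a vector of
value $cu$, and the reflection in that vector preserves $L$. Products of two such
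reflections have all units as spinor norms.
\end{proof}

The lemma also shows that $f$ is determined over $k_v$, up to a scalar, by
$\epsilon_v$. Consequently all types occur, except for type $0$ when
$\epsilon_v=-1$.

\subsection{}\label{contain}
Call a compact open subgroup $K=\prod K_v\subset G(\A_f)$ {\it standard} if every
$K_v$ is standard. Let $G_\infty^o$ be the identity component of $G(k\otimes\R)$,
and put
$$U_K=G_\infty^o\times K,\qquad \Gamma_K=G(k)\cap U_K .$$

\begin{prop}
Let $f$ be admissible. Every subgroup $\Gamma\subset G(\R)^o$ commensurable with
$G(\cO)$ lies in $\Gamma_K$ for some standard $K$.
\end{prop}

\begin{proof}
By Borel's density theorem, each subgroup of finite index in $G(\cO)$ spans the
matrix algebra $M_{2r+1}(k)$. So every $\gamma\in\Gamma$ normalizes this algebra,
and $\gamma=tg$ with $t\in\R$ and $g\in GL_{2r+1}(k)$. As $\gamma$ preserves $f$
and has determinant $1$, both $t^2$ and $t^{2r+1}$ lie in $k$. Hence
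$\Gamma\subset G(k)$. The sum of the finitely many $\Gamma$-translates of
$\cO^{2r+1}$ is a $\Gamma$-stable lattice. Almost all of its local stabilizers are
standard, and we enlarge the others by Lemma~\ref{normal}.
\end{proof}

\section{The volume formula}

\subsection{}\label{mass}
In this section $f$ is admissible or totally definite. Put
\begin{equation}\label{z}
z_i(k)=2^{-d}|\zeta_k(1-2i)|=D^{2i-1/2}\,c_i^{\,d}\,\zeta_k(2i),
\qquad c_i=\frac{(2i-1)!}{(2\pi)^{2i}};
\end{equation}
the second equality is the functional equation. At a real place let $\mu_v$ be the
Haar measure transferred from the measure of total mass $1$ on the compact form
$SO(2r+1)$. For a lattice $\Gamma\subset SO(1,2r)^o$ this means, by Gauss--Bonnet,
that
\begin{equation}\label{GB}
\mu_v(\Gamma\backslash SO(1,2r)^o)
=\vol(\Gamma\backslash\Hy^{2r})/\vol(S^{2r})=|\chi(\Gamma)|/2 .
\end{equation}

The standard lattices of types $0$ and $r$ are maximal integral lattices for
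suitable multiples of $f$. For these, Siegel's mass formula reads as follows.
{\it There are Haar measures $\mu_v$ at the finite places, each depending only on
the $k_v$-group $G$, such that $\mu=\prod_v\mu_v$ satisfies
\begin{equation}\label{siegel}
\mu(G(k)\backslash G(\A))=2\,z_1(k)\cdots z_r(k),
\end{equation}
and such that $\lambda(K_v):=\mu_v(K_v)^{-1}$ equals $1$ for $K_v$ of type $0$ and
$(q_v^r+\epsilon_v)/2$ for $K_v$ of type $r$.}

This explicit version is due to Shimura \cite{Sh}. Our normalization is that of
Gan, Hanke and Yu \cite[Proposition~2.13 and Table~4]{GHY}, who derive it from the
work of Prasad and Gross. It is stated for indefinite forms in
\cite[Theorem~3.1]{BG}. For the remaining types an inequality is enough.

\subsection{}\label{count}
\begin{prop}
If $L$ is standard of type $i$ with $0<i<r$, then
$\lambda(K_L)>(q^r+\epsilon)/2$.
\end{prop}

\begin{proof}
Scale $f$ so that it has the shape \eqref{std}, and let $a_s,b_s$
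($1\le s\le j$) be the basis vectors with coordinates $x_s,y_s$. Replacing each
$a_s$ by $\varpi^{-1}a_s$ gives a standard lattice $M\supset L$ of type $r$. With
primes as in the proof of Lemma~\ref{normal}, the groups $K_M$ and $K_L$ act by
isometries on the respective spaces
\begin{align*}
W_M&=(M/M',\,f)\ \cong\ x_1y_1+\dots+x_jy_j+E_i^\epsilon(w),\\
W_L&=(L'/\varpi L,\,f/\varpi)\ \cong\ x_1y_1+\dots+x_jy_j+t^2 .
\end{align*}
Let $\nu(W)$ be the number of totally singular $j$-dimensional subspaces of $W$.

The lattice $L$ is the preimage in $M$ of $X^\perp$, where $X\subset W_M$ is the
totally singular subspace spanned by the $b_s$. Every isometry of $W_M$ comes from
$K_M$: lift it to the summand of rank $2r$ and correct the determinant by
$t\mapsto\pm t$. So the $K_M$-orbit of $L$ has $\nu(W_M)$ elements. In the other
direction, $M$ is determined by the totally singular subspace
$\varpi M/\varpi L\subset W_L$ spanned by the $a_s$. So the $K_L$-orbit of $M$ has
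at most $\nu(W_L)$ elements. Therefore
$$\frac{\lambda(K_L)}{\lambda(K_M)}
=\frac{[K_M:K_L\cap K_M]}{[K_L:K_L\cap K_M]}\ge\frac{\nu(W_M)}{\nu(W_L)} .$$

Since $E_i^\epsilon$ represents $1$, we can embed $W_L$ in $W_M$, matching the
hyperbolic bases $\bar a_s,\bar b_s$ and sending the $t$-axis to a line in the
$w$-space. That space has dimension $2i\ge2$, so it has a vector $w$ off the line.
The vectors $\bar a_1-E_i^\epsilon(w)\bar b_1+w,\ \bar a_2,\dots,\bar a_j$ span a
totally singular subspace not contained in $W_L$. Hence $\nu(W_M)>\nu(W_L)$.
\end{proof}

For $r\ge2$ we conclude that a standard subgroup of nonzero type has
\begin{equation}\label{lam}
\lambda(K_v)\ge\frac{q_v^r+\epsilon_v}{2}>1,
\end{equation}
with equality on the left only for type $r$.

\subsection{}\label{covol}
For a standard $K$ put
$$h(K)=[\A^\times:k^\times\theta(U_K)],\qquad
h=\Big[\A^\times:k^\times\A^{\times2}\prod_{v<\infty}\cO_v^\times\Big].$$
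Thus $h$ is the order of the narrow class group of $k$ modulo squares, and
$h(K)\le h$ by Lemma~\ref{normal}.
\medskip

\begin{prop}
Let $K$ be standard and let
$m(K)=h(K)^{-1}\prod_{i=1}^rz_i(k)\prod_v\lambda(K_v)$.
\begin{itemize}
\item[1)] If $f$ is totally definite, then $1/\#\Gamma_K\le 2\,m(K)$.
\item[2)] If $f$ is admissible, then $|\chi(\Gamma_K)|=4\,m(K)$. If moreover
$h(K)=1$, then $G(\A)=G(k)U_K$.
\end{itemize}
\end{prop}

\begin{proof}
The spinor norm induces a map
$G(k)\backslash G(\A)\to\A^\times/k^\times\theta(U_K)$. It is onto, because
$\theta(G(k_v))=k_v^\times$ for finite $v$ \cite[91:6]{OM} and $k^\times$ has
elements of all signatures. Right translations permute the fibres transitively, so
by \eqref{siegel} each fibre has measure $2h(K)^{-1}\prod z_i(k)$. The fibre over
$1$ contains $\Gamma_K\backslash U_K$. The measure of this set is
$\prod_v\lambda(K_v)^{-1}$ times $1/\#\Gamma_K$ in the definite case, and, by
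\eqref{GB}, times $|\chi(\Gamma_K)|/2$ in the admissible case. This proves 1).

For 2) we show that $\Gamma_K\backslash U_K$ is the whole fibre. Let
$\theta(g)=a\,\theta(u)$ with $a\in k^\times$ and $u\in U_K$. Then $a$ is positive
wherever $f$ is definite, so $a=\theta(\gamma)$ for some $\gamma\in G(k)$
\cite[101:8]{OM}. The element $\gamma^{-1}gu^{-1}$ comes from the adelic spin
group. By strong approximation \cite[Theorem~7.12]{PR} it lies in $G(k)U_K$, and
hence so does $g$.
\end{proof}

\section{Fields of definition}

\subsection{}\label{ternary}
Throughout this section $d\ge2$. We first apply Proposition~\ref{covol} with
$r=1$.
\medskip

\begin{prop}
We have $h/z_1(k)\le168$ if $d$ is odd, and $h/z_1(k)\le\max(120,\,8d^2)$ if $d$
is even.
\end{prop}

\begin{proof}
Take the quaternion algebra over $k$ that is split at all finite places and is
ramified at all real places if $d$ is even, and at all but the identity if $d$ is
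odd. Let $f$ be the reduced norm on the pure quaternions. At a finite place
$G(k_v)=PGL_2(k_v)$ and $\theta$ is the determinant. The integral matrices of trace
zero form a lattice of type $0$, with stabilizer $PGL_2(\cO_v)$. So if $K$ has type
$0$ everywhere, then $h(K)=h$ and $m(K)=z_1(k)/h$.

If $d$ is odd, $\Gamma_K$ is a cocompact Fuchsian group, and the Hurwitz bound
gives $4z_1(k)/h\ge1/42$.

If $d$ is even, $\Gamma_K$ is a finite subgroup of $SO(3)$, and
$h/z_1(k)\le2\,\#\Gamma_K$. Either $\#\Gamma_K\le60$, or $\Gamma_K$ is cyclic or
dihedral and contains a rotation of order $l\ge\#\Gamma_K/2$. The trace of this
rotation lies in $k$, so Euler's function satisfies $\varphi(l)\le2d$. It remains
to note that $2l\le\varphi(l)^2$ for $l>30$, which gives $l\le\max(30,2d^2)$.
Indeed, $\varphi(l)^2/l$ is the product of the numbers $p^{e-2}(p-1)^2$ over
$p^e\,\|\,l$. These are at least $1$, apart from the value $1/2$ at $p^e=2$, and
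they are at least $4$ unless $p^e$ divides $120$. This leaves $l=40,60,120$, for
which the inequality also holds.
\end{proof}

\subsection{}\label{bounds}
\begin{cor}
We have $z_1(k)/h\ge\frac1{120}\left(\frac23\right)^{d-2}$ and
$D\ge5\cdot6^{d-2}$.
\end{cor}

\begin{proof}
Let $d\ge4$. Then $h/z_1(k)\le8d^2\le60\,(3/2)^{d-2}$. The last inequality holds
for $d=4,5$, and persists because $(6/5)^2<3/2$. This gives the first claim. Next,
$\zeta_k(2)\le\zeta(2)^d$ and \eqref{z} give $z_1(k)\le D^{3/2}/24^d$. Hence
$D^{3/2}\ge9.6\cdot16^{d-2}$, and since $(256/216)^2>1.4$,
$$D^3>92\cdot256^{d-2}>125\cdot216^{d-2}.$$

For $d=2,3$ the first claim is immediate from Proposition~\ref{ternary}, and a real
quadratic field has $D\ge5$. For $d=3$ it is classical that $D\ge49$; here is a
direct proof of what we need. Project $\cO\subset\R^3$ orthogonally to the vector
$1$. The image is a plane lattice of covolume $\sqrt{D/3}$, so it has a nonzero
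vector of squared length at most $\frac23\sqrt D$. This vector comes from some
$\alpha\in\cO\setminus\Z$ with $|\Tr\alpha|\le1$. The integer $\Tr\alpha^2$ exceeds
$3$ by the inequality of the means. Thus
$\frac23\sqrt D\ge\Tr\alpha^2-\frac13(\Tr\alpha)^2\ge\frac{11}3$, and $D>30$.
\end{proof}

\subsection{}\label{compare}
Let $k_0=\Q(\sqrt5)$. It has class number $1$ and the unit $\omega=(1+\sqrt5)/2$ of
norm $-1$, so $h=1$ for this field. Also $\zeta_{k_0}(-1)=1/30$, so
$z_1(k_0)=1/120$. Put
$$\lambda(r)=1\ \text{ for even } r,\qquad
\lambda(r)=(4^r-1)/2\ \text{ for odd } r.$$

\begin{prop}
If $r\ge2$ and $k\ne\Q,\,k_0$, then
$$R:=\frac1h\prod_{i=1}^r\frac{z_i(k)}{z_i(k_0)}>\lambda(r).$$
\end{prop}

\begin{proof}
By \eqref{z} we have $z_i(k)/z_i(k_0)\ge u_i/\zeta(2i)^2$, where
$u_i=(D/5)^{2i-1/2}c_i^{\,d-2}$. From
$\sum_{i\ge1}(\zeta(2i)-1)=\sum_{l\ge2}(l^2-1)^{-1}=3/4$ we get
$$\prod_{i\ge2}\zeta(2i)^2\le\exp\Big(\frac72-\frac{\pi^2}3\Big)
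<e^{1/4}<\frac43 .$$
Using the first bound of Corollary~\ref{bounds} for the factor $i=1$, we obtain
$$R>\frac34\Big(\frac23\Big)^{d-2}u_2\cdots u_r .$$

If $d=2$, then $D\ge8$. So $u_2\ge(8/5)^{7/2}>4$, and $u_i\ge(8/5)^{11/2}>13$ for
$i\ge3$. Hence $R>3\cdot13^{r-2}$.

If $d\ge3$, the second bound of Corollary~\ref{bounds} gives
$u_i\ge\beta_i^{\,d-2}$, where $\beta_i=6^{2i-1/2}c_i$. Here
$\beta_2=\sqrt6\,(3/\pi)^4>2$, and $\beta_{i+1}/\beta_i=2i(2i+1)(3/\pi)^2>18$ for
$i\ge2$. So $(2/3)^{d-2}u_2>4/3$, and $u_i>36$ for $i\ge3$. Hence $R>36^{r-2}$.

In both cases $R>1$ for $r=2$, and $R>36\cdot4^{r-3}>4^r/2$ for $r\ge3$.
\end{proof}

\section{Orbifolds}

\subsection{}\label{main}
\begin{theorem}
{\rm (Belolipetsky \cite{B1}, \cite{B2}.)}
Let $n=2r\ge4$. Among the compact orientable arithmetic hyperbolic $n$-orbifolds
there is, up to isometry, exactly one of least volume, $O^n_{min}$. Its field of
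definition is $k_0=\Q(\sqrt5)$, and
$$|\chi(O^n_{min})|=\frac{\lambda(r)}{4^{r-1}}\prod_{i=1}^r|\zeta_{k_0}(1-2i)|,$$
where $\lambda(r)=1$ for even $r$ and $\lambda(r)=(4^r-1)/2$ for odd $r$.
\end{theorem}

\begin{proof}
{\bf 1.} We construct the orbifold. First let $f$ be any admissible form of
dimension $2r+1$ over $k_0$. The Brauer class of its even Clifford algebra has
order at most $2$. It is nontrivial at a finite place exactly when $f$ is not split
there, and at a real place exactly when the signature (positive minus negative
squares) is $\pm3$ modulo $8$; see \cite[Chapters~V, VI]{L}. Up to sign the two
signatures are $2r-1$ and $2r+1$, and precisely one of them is $\pm3$ modulo $8$ if
and only if $r$ is odd. Hilbert reciprocity now gives the parity condition of
\cite{B1}:
\begin{equation}\label{parity}
\#\{v<\infty:\epsilon_v=-1\}\equiv r\pmod 2 .
\end{equation}

The primes $2$ and $3$ are inert in $k_0$. So there is one dyadic place $v_2$, it
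has $q=4$, and every other finite place has $q>4$. The form
$$f_0=-\omega x_0^2+x_1^2+\dots+x_n^2$$
is admissible. Its coefficients are units, so it is split at all finite
$v\ne v_2$. By \eqref{parity} it is split at $v_2$ exactly when $r$ is even. Choose
a standard $K^0$ for $f_0$ that has type $0$ everywhere, except that it has type
$r$ at $v_2$ when $r$ is odd. The group $\Gamma_0=\Gamma_{K^0}$ is cocompact, and
by Proposition~\ref{covol}
$$|\chi(\Gamma_0)|=4\lambda(r)\prod_{i=1}^rz_i(k_0),$$
which is the number in the statement.
\medskip

\noindent{\bf 2.} Let $\Gamma\subset SO(1,n)^o$ be a cocompact arithmetic group
with $|\chi(\Gamma)|\le|\chi(\Gamma_0)|$. We show that it is conjugate to
$\Gamma_0$. Since volume is proportional to $|\chi|$, this proves minimality and
uniqueness together.

By Section~\ref{notation} and Proposition~\ref{contain} we have
$\Gamma\subset\Gamma_K$, for an admissible form $f$ over a field $k\ne\Q$ and a
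standard $K$. Proposition~\ref{covol} gives
$$\lambda(r)\prod_{i=1}^rz_i(k_0)\ \ge\ \frac{|\chi(\Gamma)|}4\ \ge\
\frac{[\Gamma_K:\Gamma]}h\prod_{i=1}^rz_i(k)\prod_v\lambda(K_v).$$
All $\lambda(K_v)$ are at least $1$, so $k=k_0$ by Proposition~\ref{compare}. The
inequality becomes
$$[\Gamma_K:\Gamma]\prod_v\lambda(K_v)\le\lambda(r).$$
If $r$ is even, \eqref{lam} shows that $\Gamma=\Gamma_K$ and that every $K_v$ has
type $0$. If $r$ is odd, there is a nonsplit place $v$ by \eqref{parity}, and there
$\lambda(K_v)\ge(q_v^r-1)/2\ge\lambda(r)$ by \eqref{lam}. Equality must hold. So
$v=v_2$, the group $K_{v_2}$ has type $r$, all other $K_v$ have type $0$, and again
$\Gamma=\Gamma_K$.

In both cases $f$ and $f_0$ are split at the same finite places, so they are
similar over every completion of $k_0$. Scale $f$ so that the two determinants
agree modulo squares. As the dimension is odd, this is possible, and it makes each
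local similarity factor a square. By the Hasse--Minkowski theorem we may assume
$f=f_0$.

Now $K_v$ and $K_v^0$ have the same type for every $v$, and they coincide for
almost all $v$. By Lemma~\ref{normal}, $K=gK^0g^{-1}$ with $g\in G(\A_f)$. Since
$h(K^0)=1$, Proposition~\ref{covol} lets us write $g=\gamma u$ with
$\gamma\in G(k_0)$ and $u\in U_{K^0}$. Then $U_K=\gamma U_{K^0}\gamma^{-1}$, and so
$\Gamma=\gamma\Gamma_0\gamma^{-1}$.
\end{proof}

\subsection{}
The isometry in the theorem can be chosen to preserve orientation. Indeed, apply
$G(\A)=G(k_0)U_{K^0}$ to an element of $G(k_0\otimes\R)$ outside $G_\infty^o$. This
gives an element of $G(k_0)\cap K^0$ outside $G_\infty^o$. It normalizes $\Gamma_0$
and reverses the orientation of $\Hy^n$.

\subsection{}
The values $\zeta_{k_0}(-3)=1/60$ and $\zeta_{k_0}(-5)=67/630$ give
$|\chi|=1/7200$ for $n=4$ and $|\chi|=67/576000$ for $n=6$, in agreement with
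\cite[Table~2]{B1}. Both constants in Proposition~\ref{ternary} are attained: $120$
by the icosahedral group over $\Q(\sqrt5)$, and $168$ by the $(2,3,7)$ triangle
group over $\Q(\cos(2\pi/7))$.

\subsection{}
The noncompact counterpart in \cite{B1}, \cite{B2} follows in the same way, and
Section~4 is not needed for it. Here $k=\Q$ and $h=1$. The number of nonsplit
primes is odd exactly when $r\equiv2,3\pmod4$, and one takes
$f_0=-x_0^2+x_1^2+\dots+x_n^2$. The smallest noncompact orientable arithmetic
$n$-orbifold is therefore unique. It has
$|\chi|=2^{2-r}\lambda'(r)\prod_{i=1}^r|\zeta(1-2i)|$, where
$\lambda'(r)=(2^r-1)/2$ for $r\equiv2,3\pmod4$ and $\lambda'(r)=1$ otherwise.

\end{document}
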